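\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\Hg}{H_\gamma}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HS}{\mathrm{HS}}

\title{Fast advection in $\R^2$ and SPDEs on graphs with non smooth noise:\\ a short proof of the convergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerrai and Xi considered a stochastic reaction-diffusion-advection equation in the plane, driven by a spatially homogeneous Wiener process with spectral density in $L^p$. They proved that, when the advection becomes fast, its solution converges to the solution of an SPDE on the graph of the Hamiltonian. We give a short proof of this theorem. The convergence of the semigroups is deduced from a smoothing estimate in $H^{-1}$ that does not depend on the size of the drift. The noise is handled by testing the semigroups on plane waves. The argument also gives the sharp condition on the period of the Hamiltonian motion: it must not be constant on any interval.
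\end{abstract}

\section{Introduction}

We consider a reacting substance carried by a planar incompressible flow with stream function $H$. Suppose that the viscosity, the reaction and the random forcing are weak, and that time is measured on the long scale on which they become visible. The density of the substance then solves
\begin{equation}\label{spde}
\begin{cases}
\partial_t u_\e(t,x)=L_\e u_\e(t,x)+b(u_\e(t,x))+\sigma(u_\e(t,x))\,\partial_t\W(t,x),\\
u_\e(0,x)=\varphi(x),\qquad x\in\R^2,
\end{cases}
\end{equation}
where $\e>0$ is small and
\[
L_\e u=\frac12\Delta u+\frac1\e\langle\nabla^\perp H,\nabla u\rangle .
\]
Here $b$ and $\sigma$ are Lipschitz functions and $\W$ is a spatially homogeneous Wiener process. As $\e\to0$, the flow averages the density along its trajectories. The limit therefore lives on the graph $\Gamma$ whose points are the connected components of the level sets of $H$. If $\Pi:\R^2\to\Gamma$ is the projection, the result is
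\begin{equation}\label{intro-main}
\lim_{\e\to0}\E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)\circ\Pi|^q_{\Hg}=0,\qquad 0<\tau<T,\quad q\ge1,
\end{equation}
where $\bar u$ solves an SPDE on $\Gamma$ and $\Hg$ is a weighted $L^2$ space.

Cerrai and Freidlin \cite{CF} proved \eqref{intro-main} for noise with finite spectral measure, assuming that the period of the Hamiltonian motion has nonzero derivative. Their result underlies recent work on numerical schemes \cite{CS,CLS}. Cerrai and Xi \cite[Theorem 3.10]{CX} extended it to distribution-valued noise whose spectral measure has a density $m\in L^p(\R^2)$, $1<p<\infty$. This is the theorem that we prove again here.

The proof in \cite{CX} starts from the convergence in $\Hg$ of the semigroups $S_\e(t)$ generated by $L_\e$, which it takes from \cite{CF}. That convergence combines the Freidlin--Wentzell averaging theorem \cite{FW}, a lemma of Freidlin \cite{F} on the law of the diffusion at times $\e^\alpha$ with $4/7<\alpha<2/3$, and an analysis of stopping times near the vertices of $\Gamma$. Next, a Gaussian-type bound for the kernel of $S_\e(t)$ is proved by exponential conjugation and iteration of $L^p$ norms. Hilbert--Schmidt estimates are then derived separately in the plane and on the graph. Finally, convergence in the Hilbert--Schmidt norm is obtained by truncating both $m$ and the expansion of the noise.

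\medskip

In the present paper these steps are replaced by two inequalities. The first is
\begin{equation}\label{intro-a}
\sup_{\e>0}|S_\e(t)u|_{\Hg}\le\frac Ct\,\|u\|_{H^{-1}},
\end{equation}
which follows from the energy identity applied to the kernel. Suppose that $u$ has mean zero along the trajectories. In a time of order $\e$, too short for diffusion to matter, the flow makes $u$ small in $H^{-1}$. Then \eqref{intro-a} shows that $S_\e(t)u$ is small for all $t\in[\tau,T]$. No stopping times are needed.

The second inequality concerns the basis $\{e_j\}$ in which the noise is expanded. For any bounded operator $Q$ on $\Hg$,
\begin{equation}\label{intro-b}
\sum_{j}|Q(\psi e_j)|^2_{\Hg}\le\int_{\R^2}\big|Q\big(\psi\,e^{i\langle\xi,\cdot\rangle}\big)\big|_{\Hg}^2\,m(\xi)\,d\xi .
\end{equation}
When $Q$ is the difference between $S_\e(t)$ and its limit, the function integrated against $m$ tends to zero pointwise and is bounded in the dual of $L^p$. So the integral tends to zero. After this, we regard the equation on the graph as the case $\e=0$ of the equation in the plane, and \eqref{intro-main} expresses the continuous dependence of a fixed point on a parameter.

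We use no lemma of \cite{CF} or \cite{CX}. Apart from textbook tools, the only input is the Freidlin--Wentzell theorem, through which the limiting equation is defined. It is applied only to functions that are already constant along the trajectories, and we also include a direct proof of this one consequence.

Several of the ideas come from earlier work. The bound $C/t$ for the kernel is obtained by the argument of Nash \cite{N}, and its use for this problem is due to \cite{CX}. Deducing fast dissipation from mixing, by comparison with the inviscid flow on the fast time scale, is the method of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} and Zlato\v s \cite{Z}. See \cite{CDE} for the role of the $H^{-1}$ norm and \cite{BCM} for mixing in action-angle variables. We have not seen \eqref{intro-a} stated before; here it replaces the spectral and iteration arguments of those works. Inequality \eqref{intro-b} is a form of the usual spectral isometry for homogeneous noise \cite{PZ,D}. As in \cite{PZ,CX}, we treat stochastic convolutions by the factorization method of \cite{DKZ}.

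\medskip

Section 2 fixes the setting. Section 3 contains the whole proof of the main result, Theorem \ref{main}. Section 4 gives two complements that the proof does not need: the sharp condition on the period, and the direct averaging argument just mentioned.

\section{Notations and preliminaries}

The setting is that of \cite{CX}. We fix $T>0$ and write $C$ for constants that do not depend on $\e$ or on $t\in(0,T]$. The norm of $L^r(\R^2)$ is $\|\cdot\|_r$, and $H^{-1}$ is the dual of the Sobolev space $H^1=H^1(\R^2)$. Linear operators are extended to complex-valued functions when convenient.

\subsection{The Hamiltonian and its graph}

\begin{assumption}\label{A1}
The function $H\in C^4(\R^2)$ has bounded second derivatives and minimum $0$. Its critical points are finitely many and non-degenerate, and their critical values are distinct. For some $c>0$ and all large $|x|$, we have $H(x)\ge c|x|^2$, $|\nabla H(x)|\ge c|x|$ and $\Delta H(x)\ge c$.
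\end{assumption}

Let $\Phi_s$ be the flow of $\nabla^\perp H=(\partial_2H,-\partial_1H)$. It preserves $H$ and the Lebesgue measure. Collapsing each connected component of each level set of $H$ to a point gives the graph $\Gamma$ and the map $\Pi$. The vertices correspond to the critical points. The edges $I_k$ are parametrized by $z=H(x)$, and one of them is unbounded.

The open sets $G_k=\Pi^{-1}(\mathring I_k)$ cover $\R^2$ up to a null set. Each of them is filled by periodic trajectories $C_k(z)$, whose period $T_k(z)$ is a $C^2$ function of $z\in\mathring I_k$. Let $z\mapsto x_k(z)\in C_k(z)$ be an integral curve of $\nabla H/|\nabla H|^2$. Then $x=\Phi_{\theta T_k(z)}(x_k(z))$ defines $C^2$ coordinates $(z,\theta)\in\mathring I_k\times\R/\mathbb Z$ on $G_k$, in which
\begin{equation}\label{angle}
dx=T_k(z)\,dz\,d\theta,\qquad \Phi_s(z,\theta)=\big(z,\theta+s/T_k(z)\big).
\end{equation}
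For $u$ defined on $\R^2$ and $f$ defined on $\Gamma$, we set
\[
u^\wedge(z,k)=\int_0^1u(z,\theta)\,d\theta,\qquad f^\vee=f\circ\Pi .
\]

\subsection{The diffusion and the Freidlin--Wentzell theorem}

The operator $L_\e$ generates the Markov semigroup $S_\e(t)u(x)=\mathbf E_xu(X_\e(t))$, where
\[
dX_\e(t)=\frac1\e\nabla^\perp H(X_\e(t))\,dt+dB(t)
\]
and $B$ is a planar Brownian motion. The drift is Lipschitz and divergence free. Hence $S_\e(t)$ is a contraction on every $L^r(\R^2)$, and its adjoint $S_\e(t)^*$ in $L^2(\R^2)$ is the semigroup with the opposite drift. Both semigroups satisfy the energy identity
\begin{equation}\label{energy}
\|S_\e(t)u\|_2^2+\int_0^t\|\nabla S_\e(r)u\|_2^2\,dr=\|u\|_2^2 .
\end{equation}
The growth of the drift is harmless here. If one integrates by parts with a cutoff $\zeta(H/R)$, the drift term vanishes exactly, and $\Delta[\zeta(H/R)]=O(1/R)$.

\begin{thm}[{\cite[Theorems 8.2.1 and 8.2.2]{FW}}]\label{FWthm}
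Under Assumption \ref{A1}, there is a continuous Markov process $\bar Y$ on $\Gamma$ with the following property. For every $x\in\R^2$, the process $\Pi(X_\e)$ with $X_\e(0)=x$ converges in law in $C([0,T];\Gamma)$, as $\e\to0$, to $\bar Y$ started at $\Pi(x)$.
\end{thm}

We denote by $\bar L$ and $\bar S(t)$ the generator and the semigroup of $\bar Y$, and we set
\[
S_0(t)u=(\bar S(t)u^\wedge)^\vee .
\]
These operators satisfy $S_0(t+s)=S_0(t)S_0(s)$, although $S_0(0)$ is only a projection.

\subsection{The weighted spaces}

We fix a continuous $\gamma:\Gamma\to(0,\infty)$ such that $\gamma^\vee\in L^1(\R^2)$ and, for some $\kappa\ge0$,
\begin{equation}\label{weight}
\int_{\R^2}(S_\e(t)u)\,\gamma^\vee dx\le e^{\kappa t}\int_{\R^2}u\,\gamma^\vee dx\qquad\text{for all } u\ge0,\ t\ge0,\ \e>0 .
\end{equation}
This is the standing hypothesis on the weight in \cite{CX}. An example is $\gamma^\vee=(1+H)^{-2}$. Indeed, $L_\e^*\gamma^\vee=\frac12\Delta\gamma^\vee\le\kappa\gamma^\vee$ in this case, and It\^o's formula gives $S_\e(t)^*\gamma^\vee\le e^{\kappa t}\gamma^\vee$.

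Let $\Hg=L^2(\R^2,\gamma^\vee dx)$ and $\bar H_\gamma=L^2(\Gamma,\gamma\,T_k\,dz)$. By \eqref{angle}, $f\mapsto f^\vee$ is an isometry of $\bar H_\gamma$ into $\Hg$, and $u\mapsto u^\wedge$ is a contraction in the other direction.

For $f\in C_c(\Gamma)$, Theorem \ref{FWthm} and Skorokhod's representation give $S_\e(t)f^\vee(x)\to S_0(t)f^\vee(x)$ for each $x$, uniformly in $t\le T$. By dominated convergence,
\begin{equation}\label{FW}
\lim_{\e\to0}\sup_{t\in[0,T]}|S_\e(t)f^\vee-S_0(t)f^\vee|_{\Hg}=0,\qquad f\in C_c(\Gamma).
\end{equation}
So \eqref{weight} also holds for $\e=0$, first for $u=f^\vee$ with $0\le f\in C_c(\Gamma)$, and hence for every Borel $u\ge0$. Jensen's inequality now yields
\begin{equation}\label{bounded}
|S_\e(t)u|_{\Hg}\le e^{\kappa t/2}|u|_{\Hg},\qquad \e\ge0 .
\end{equation}
By continuity of the paths and density, $t\mapsto S_\e(t)u$ is continuous in $\Hg$ for all $u\in\Hg$ and $\e\ge0$.

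\subsection{The noise}

\begin{assumption}\label{A2}
The spectral measure of $\W$ is $\mu(d\xi)=m(\xi)\,d\xi$, where the even function $m\ge0$ belongs to $L^p(\R^2)$ for some $p\in(1,\infty)$.
\end{assumption}

Let $\chi_\xi(x)=e^{i\langle\xi,x\rangle}$. Let $\{v_j\}$ be an orthonormal basis of the real Hilbert space of all $v\in L^2(\mu;\mathbb C)$ with $v(-\xi)=\overline{v(\xi)}$. It is also an orthonormal system in $L^2(\mu;\mathbb C)$. The noise and its projection on the graph are
\[
\W(t)=\sum_je_j\,\beta_j(t),\qquad\bar\W(t)=\sum_je_j^\wedge\,\beta_j(t),\qquad e_j=\int_{\R^2}\chi_\xi\,v_j(\xi)\,\mu(d\xi),
\]
where the $\beta_j$ are independent Brownian motions. The $e_j$ form an orthonormal basis of the reproducing kernel space of $\W$; see \cite[Proposition 1.2]{PZ}. We choose the $v_j$ with compact support, so that each $e_j$ is a bounded real function.

Let $M(\psi)$ denote multiplication by $\psi\in\Hg$. For bounded operators $Q$ and $Q(s)$ on $\Hg$, the Hilbert--Schmidt norm and the stochastic integral are given by
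\[
\|QM(\psi)\|_{\HS}^2=\sum_j|Q(\psi e_j)|_{\Hg}^2,\qquad
\int_0^tQ(s)M(\psi(s))\,d\W(s)=\sum_j\int_0^tQ(s)(\psi(s)e_j)\,d\beta_j(s).
\]
Integrals with respect to $\bar\W$ are defined in the same way, with $e_j^\wedge$ in place of $e_j$.

\section{The SPDEs in the plane and on the graph}

We need two more hypotheses. Assumptions \ref{A1}--\ref{A4} are in force throughout this section.

\begin{assumption}\label{A3}
The functions $b,\sigma:\R\to\R$ are Lipschitz.
\end{assumption}

\begin{assumption}\label{A4}
On each edge, $T_k'(z)\ne0$ for almost every $z$.
\end{assumption}

Assumption \ref{A4} is weaker than its counterpart in \cite{CX}, which requires $T_k'\neq0$ everywhere. Since $\gamma^\vee$ is integrable, $u\mapsto b(u)$ and $u\mapsto\sigma(u)$ are Lipschitz maps of $\Hg$ into itself. For $\e\ge0$, we set
\[
K_\e(u)(t)=\int_0^tS_\e(t-s)\,b(u(s))\,ds+\int_0^tS_\e(t-s)M(\sigma(u(s)))\,d\W(s).
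\]
Given $\varphi\in\Hg$ and $\e>0$, a mild solution of \eqref{spde} is a continuous adapted $\Hg$-valued process such that
\begin{equation}\label{mild}
u_\e(t)=S_\e(t)\varphi+K_\e(u_\e)(t).
\end{equation}
The SPDE on the graph is
\begin{equation}\label{graph}
\partial_t\bar u=\bar L\bar u+b(\bar u)+\sigma(\bar u)\,\partial_t\bar\W,\qquad\bar u(0)=\varphi^\wedge .
\end{equation}
Its mild solutions are defined in $\bar H_\gamma$ by the same formula, with $\bar S$, $\varphi^\wedge$ and $\bar\W$ in place of $S_\e$, $\varphi$ and $\W$.

For $f\in\bar H_\gamma$ we have $b(f^\vee)^\wedge=b(f)$ and $(\sigma(f^\vee)e_j)^\wedge=\sigma(f)e_j^\wedge$. Moreover, $S_0(t)$ takes values in the closed subspace $\{f^\vee:f\in\bar H_\gamma\}$. Consequently, \emph{the solutions of \eqref{mild} with $\e=0$ are exactly the processes $u_0=\bar u^\vee$, where $\bar u$ is a mild solution of \eqref{graph}.} From now on we work only in $\Hg$.

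\subsection{The semigroups $S_\e(t)$ and their limit}

We begin with two bounds that are uniform in the size of the drift.

\begin{lem}\label{smooth}
For $\e>0$ and $t\in(0,T]$, the operator $S_\e(t)$ has a kernel $G_\e(t,x,y)\le C/t$, and
\begin{equation}\label{key}
|S_\e(t)u|_{\Hg}\le\frac Ct\,\|u\|_{H^{-1}},\qquad u\in L^2(\R^2).
\end{equation}
\end{lem}

\begin{proof}
Let $u\in L^1\cap L^2$ with $\|u\|_1=1$, and let $y(t)=\|S_\e(t)u\|_2^2$. Nash's inequality $\|v\|_2^2\le C\|v\|_1\|\nabla v\|_2$ and \eqref{energy} give $y'\le-y^2/C$, so that $y(t)\le C/t$. Thus $\|S_\e(t)\|_{L^1\to L^2}\le Ct^{-1/2}$. The same is true of the adjoint, so $\|S_\e(t)\|_{L^2\to L^\infty}\le Ct^{-1/2}$. Composing the two bounds gives $G_\e\le C/t$.

In particular, the probability density $g_x=G_\e(t/2,x,\cdot)$ satisfies $\|g_x\|_2^2\le C/t$. Since
\[
S_\e(t/2+r)u(x)=\int_{\R^2}u\;S_\e(r)^*g_x\,dy,
\]
the energy identity for the adjoint gives, for every $x$,
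\[
\int_0^{t/2}|S_\e(t/2+r)u(x)|^2\,dr\le\|u\|_{H^{-1}}^2\int_0^{t/2}\|S_\e(r)^*g_x\|_{H^1}^2\,dr\le\frac Ct\,\|u\|_{H^{-1}}^2 .
\]
We integrate this against the finite measure $\gamma^\vee dx$. By \eqref{bounded}, $|S_\e(t)u|_{\Hg}\le C|S_\e(t/2+r)u|_{\Hg}$ for all $r\in[0,t/2]$, and \eqref{key} follows.
\end{proof}

\begin{prop}\label{conv}
For every $u\in\Hg$ and $0<\tau<T$,
\begin{equation}\label{semi}
\lim_{\e\to0}\sup_{t\in[\tau,T]}|S_\e(t)u-S_0(t)u|_{\Hg}=0 .
\end{equation}
\end{prop}

\begin{proof}
Consider the functions
\begin{equation}\label{modes}
u=a(z)e^{2\pi in\theta}\ \text{ on }G_k,\qquad u=0\ \text{ elsewhere},
\end{equation}
where $n\in\mathbb Z$ and $a$ is smooth with compact support in $\{z\in\mathring I_k:T_k'(z)\ne0\}$. By \eqref{angle} and Assumption \ref{A4}, they span a dense subspace of $\Hg$. In view of \eqref{bounded}, it is enough to treat them. The case $n=0$ is \eqref{FW}. So let $n\ne0$, in which case $S_0(t)u=0$.

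By \eqref{angle}, $u\circ\Phi_s=e^{is\omega(z)}u$, where $\omega=2\pi n/T_k$ has nonzero derivative on the support of $a$. For a test function $\psi$ and $s>0$, an integration by parts in $z$ gives
\[
\int_{\R^2}(u\circ\Phi_s)\,\psi\,dx=\frac is\iint e^{is\omega(z)+2\pi in\theta}\,\partial_z\Big(\frac{a\,T_k\,\psi}{\omega'}\Big)\,dz\,d\theta .
\]
Hence $\|u\circ\Phi_s\|_{H^{-1}}\le C_u/s$, with a constant that depends on $u$.

Now fix $s$. If $X_\e(0)=x$, Gronwall's lemma gives $|X_\e(\e s)-\Phi_s(x)|\le e^{Cs}\sup_{r\le\e s}|B(r)|$. Therefore $S_\e(\e s)u\to u\circ\Phi_s$ pointwise as $\e\to0$. Since $\|S_\e(\e s)u\|_2\le\|u\|_2=\|u\circ\Phi_s\|_2$, the convergence holds in $L^2(\R^2)$, and so in $H^{-1}$. Writing $S_\e(t)u=S_\e(t-\e s)S_\e(\e s)u$ and using \eqref{key}, we get
\[
\limsup_{\e\to0}\sup_{t\in[\tau,T]}|S_\e(t)u|_{\Hg}\le\frac C\tau\,\|u\circ\Phi_s\|_{H^{-1}}\le\frac{C\,C_u}{\tau s}.
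\]
It remains to let $s\to\infty$.
\end{proof}

The next lemma is the only place where the spectral density is used.

\begin{lem}\label{HS}
For every $\psi\in\Hg$ and $t\in(0,T]$,
\begin{gather}
\sup_{\e\ge0}\|S_\e(t)M(\psi)\|_{\HS}^2\le C\,t^{-1+1/p}\,|\psi|^2_{\Hg},\label{HS1}\\
\lim_{\e\to0}\|(S_\e(t)-S_0(t))M(\psi)\|_{\HS}=0.\label{HS2}
\end{gather}
\end{lem}

\begin{proof}
If $Q$ is a bounded operator on $\Hg$, then $Q(\psi e_j)=\int Q(\psi\chi_\xi)\,v_j(\xi)\,\mu(d\xi)$. Bessel's inequality in $L^2(\mu)$, applied to each coordinate in an orthonormal basis of $\Hg$, gives
\begin{equation}\label{waves}
\|QM(\psi)\|_{\HS}^2\le\int_{\R^2}|Q(\psi\chi_\xi)|_{\Hg}^2\,m(\xi)\,d\xi .
\end{equation}
Let $F_\e(\xi)=|S_\e(t)(\psi\chi_\xi)|_{\Hg}^2$. By \eqref{bounded}, $\|F_\e\|_\infty\le C|\psi|_{\Hg}^2$. For $\e>0$, the function $\xi\mapsto S_\e(t)(\psi\chi_\xi)(x)$ is the Fourier transform of $G_\e(t,x,\cdot)\psi$. So Plancherel's theorem, the bound $G_\e\le C/t$ and \eqref{weight} give
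\[
\|F_\e\|_1=(2\pi)^2\iint G_\e(t,x,y)^2|\psi(y)|^2\gamma^\vee(x)\,dy\,dx\le\frac Ct\int_{\R^2}\big(S_\e(t)|\psi|^2\big)\gamma^\vee dx\le\frac Ct\,|\psi|^2_{\Hg}.
\]
By Proposition \ref{conv} and Fatou's lemma, $\|F_0\|_1$ obeys the same bound. With $p'=p/(p-1)$, it follows that
\[
\|F_\e\|_{p'}\le\|F_\e\|_1^{1-1/p}\,\|F_\e\|_\infty^{1/p}\le C\,t^{-1+1/p}|\psi|_{\Hg}^2,\qquad\e\ge0 .
\]
Now \eqref{HS1} follows from \eqref{waves} and H\"older's inequality.

The functions $D_\e(\xi)=|(S_\e(t)-S_0(t))(\psi\chi_\xi)|^2_{\Hg}\le2F_\e(\xi)+2F_0(\xi)$ are bounded in $L^{p'}(\R^2)$, and they tend to zero pointwise by Proposition \ref{conv}. Since $1<p'<\infty$, they tend to zero weakly. Thus $\int D_\e\,m\,d\xi\to0$, and \eqref{waves} gives \eqref{HS2}.
\end{proof}

\subsection{Existence and uniqueness}

Fix $q>2p$. Let $\mathscr H_q$ be the space of adapted processes in $L^q(\Omega;C([0,T];\Hg))$, and let $\mathscr L_q$ be the space of predictable processes in $L^q(\Omega\times(0,T);\Hg)$.

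\begin{lem}\label{K}
For every $\e\ge0$, the map $K_\e$ sends $\mathscr H_q$ into itself. For $u,v\in\mathscr H_q$ and $t\le T$,
\begin{equation}\label{lip}
\E\sup_{s\le t}|K_\e(u)(s)-K_\e(v)(s)|_{\Hg}^q\le C\int_0^t\E|u(s)-v(s)|_{\Hg}^q\,ds .
\end{equation}
Moreover, $K_\e(u)\to K_0(u)$ in $\mathscr H_q$ as $\e\to0$.
\end{lem}

\begin{proof}
Choose $\alpha\in(1/q,1/(2p))$. For $\nu\in\{\alpha,1\}$, define the linear operators
\[
R_\e^\nu y(t)=\int_0^t(t-s)^{\nu-1}S_\e(t-s)y(s)\,ds,\qquad
Z_\e\psi(t)=\int_0^t(t-s)^{-\alpha}S_\e(t-s)M(\psi(s))\,d\W(s).
\]
We claim that $R^\nu_\e:\mathscr L_q\to\mathscr H_q$ and $Z_\e:\mathscr L_q\to\mathscr L_q$ are bounded uniformly in $\e\ge0$, and converge strongly to $R_0^\nu$ and $Z_0$.

Since $\nu>1/q$, H\"older's inequality and \eqref{bounded} give $\sup_{t\le T}|R_\e^\nu y(t)|_{\Hg}\le C\|y\|_{L^q(0,T;\Hg)}$. If $y(s)=\eta(s)h$, with $\eta\in C([0,T])$ and $h\in\Hg$, then $R^\nu_\e y$ is continuous. For such $y$, Proposition \ref{conv} and dominated convergence give
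\[
\sup_{t\le T}|R^\nu_\e y(t)-R^\nu_0y(t)|_{\Hg}\le\sup|\eta|\int_0^Tr^{\nu-1}|(S_\e(r)-S_0(r))h|_{\Hg}\,dr\longrightarrow0 .
\]
These $y$ span a dense subspace of $L^q(0,T;\Hg)$. So the claim for $R_\e^\nu$ holds path by path, and then in $\mathscr H_q$ by dominated convergence.

Next, Burkholder's inequality and \eqref{HS1} give
\[
\E|Z_\e\psi(t)|^q_{\Hg}\le C\,\E\Big(\int_0^t(t-s)^{-2\alpha}\|S_\e(t-s)M(\psi(s))\|_{\HS}^2\,ds\Big)^{q/2}
\le C\,\E\big[(\rho*|\psi|_{\Hg}^2)(t)\big]^{q/2},
\]
where $\rho(r)=r^{-2\alpha-1+1/p}$ is integrable on $(0,T)$. By Young's inequality, the integral of the right-hand side over $(0,T)$ is at most $C\|\psi\|^q_{\mathscr L_q}$. The same estimates hold for $Z_\e-Z_0$, with $S_\e-S_0$ in place of $S_\e$. Hence $Z_\e\psi\to Z_0\psi$ in $\mathscr L_q$, by \eqref{HS2} and dominated convergence, first in $s$ and then on $\Omega\times(0,T)$. This proves the claim.

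The stochastic Fubini theorem, the semigroup law and the identity $\int_r^t(t-s)^{\alpha-1}(s-r)^{-\alpha}ds=\pi/\sin\pi\alpha$ give the factorization formula \cite{DKZ}, valid for all $\e\ge0$:
\[
K_\e(u)=R^1_\e\,b(u)+\frac{\sin\pi\alpha}{\pi}\,R_\e^\alpha Z_\e\,\sigma(u).
\]
All the assertions now follow from the claim. For \eqref{lip}, apply the uniform bounds to $1_{[0,t]}(b(u)-b(v))$ and $1_{[0,t]}(\sigma(u)-\sigma(v))$.
\end{proof}

By \eqref{lip}, some iterate of the map $u\mapsto S_\e(\cdot)\varphi+K_\e(u)$ is a contraction of $\mathscr H_q$. So \eqref{mild} has a unique solution $u_\e\in\mathscr H_q$ for each $\e\ge0$, and it does not depend on $q>2p$. In particular, \eqref{spde} and \eqref{graph} are both well posed.

\subsection{Convergence of the solutions}

We can now prove the theorem of Cerrai and Xi.

\begin{thm}\label{main}
Let Assumptions \ref{A1}--\ref{A4} hold and let $\varphi\in\Hg$. Let $u_\e$ and $\bar u$ be the mild solutions of \eqref{spde} and \eqref{graph}. For all $q\ge1$ and $0<\tau<T$,
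\[
\lim_{\e\to0}\E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)^\vee|_{\Hg}^q=\lim_{\e\to0}\E\sup_{t\in[\tau,T]}|u_\e(t)^\wedge-\bar u(t)|_{\bar H_\gamma}^q=0 .
\]
\end{thm}

\begin{proof}
We may assume $q>2p$. Recall that $u_0=\bar u^\vee$. Set $r_\e(t)=(S_\e(t)-S_0(t))\varphi$ and $w_\e=u_\e-u_0-r_\e$. By \eqref{mild},
\[
w_\e=\big[K_\e(u_\e)-K_\e(u_0)\big]+\big[K_\e(u_0)-K_0(u_0)\big].
\]
Since $u_\e-u_0=w_\e+r_\e$, estimate \eqref{lip} and Gronwall's lemma give
\[
\|w_\e\|_{\mathscr H_q}^q\le C\int_0^T|r_\e(t)|_{\Hg}^q\,dt+C\,\|K_\e(u_0)-K_0(u_0)\|_{\mathscr H_q}^q .
\]
The first term tends to zero by Proposition \ref{conv} and \eqref{bounded}, and the second by Lemma \ref{K}. As $r_\e\to0$ uniformly on $[\tau,T]$, the first limit follows. It implies the second, because $u\mapsto u^\wedge$ is a contraction.
\end{proof}

\section{Two complements}

\subsection{When $dT/dz$ vanishes}

Assumption \ref{A4} entered only through Proposition \ref{conv}. Estimate \eqref{key} lets us replace it by a sharp condition. As in \cite{CKRZ,Z}, the obstruction is an $H^1$ eigenfunction of the flow.

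\begin{prop}
Under Assumption \ref{A1}, limit \eqref{semi} holds for all $u\in\Hg$ and $0<\tau<T$ if and only if no $T_k$ is constant on a nonempty open interval. Hence this condition can replace Assumption \ref{A4} in Theorem \ref{main}, and without it the theorem fails already for $b=\sigma=0$.
\end{prop}

\begin{proof}
Suppose that $U_k=\{T_k'\ne0\}$ is dense in $\mathring I_k$ for every $k$. It suffices to prove \eqref{semi} for $u$ of the form \eqref{modes}, with $n\ne0$ and any $a\in C_c^\infty(\mathring I_k)$. We know it when $a$ is supported in $U_k$. By \eqref{key}, it is enough to approximate $u$ in $H^{-1}$ by functions of this special kind. Let $\psi\in H^1$ annihilate all of them. The function $z\mapsto\int_0^1\psi(z,\theta)e^{2\pi in\theta}d\theta$ is locally in $H^1(\mathring I_k)$, hence continuous, and it vanishes on $U_k$. So it vanishes identically, and $\psi$ annihilates $u$. The Hahn--Banach theorem gives the approximation.

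Conversely, let $T_k$ be constant on an open interval. Take $u$ as in \eqref{modes}, with $n=1$ and $a\not\equiv0$ supported in that interval. Then $\langle\nabla^\perp H,\nabla u\rangle=i\omega u$ for a real constant $\omega$, so that
\[
\Big|\frac d{dt}\Big(e^{-i\omega t/\e}\langle S_\e(t)u,u\rangle_{L^2}\Big)\Big|\le\frac12\|\nabla S_\e(t)u\|_2\|\nabla u\|_2 .
\]
By \eqref{energy}, $|\langle S_\e(t)u,u\rangle_{L^2}|\ge\|u\|_2^2-\frac12\sqrt t\,\|u\|_2\|\nabla u\|_2$ for all $\e>0$. Thus, for small $t>0$, $S_\e(t)u$ does not tend to $S_0(t)u=0$ in $\Hg$. So \eqref{semi} fails for the real or the imaginary part of $u$.
\end{proof}

\subsection{Averaging without the limit theorem for paths}

The convergence in Theorem \ref{FWthm} was used only to obtain \eqref{FW}. We show that \eqref{FW} already follows from the description of $\bar L$. The method, weak compactness in $H^1$ followed by testing against first integrals, is standard for large drifts \cite{BHN}. For analytic treatments of the Freidlin--Wentzell limit, see \cite{IS,BR}.

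Let $E$ be the space of continuous functions on $\Gamma$ with a finite limit at infinity, and let $A_k(z)=\oint_{C_k(z)}|\nabla H|\,dl$. By its construction in \cite[Theorem 8.2.1]{FW}, $\bar S(t)$ is the strongly continuous semigroup on $E$ generated by
\[
\bar Lw=\frac1{2T_k}(A_kw')'\quad\text{on }\mathring I_k .
\]
The domain consists of those $w\in E$ that are $C^2$ inside the edges, have $\bar Lw\in E$, and satisfy the gluing condition $\sum_k\pm A_kw'=0$ at each saddle. The sum is over the adjacent edges, with the sign $+$ if $z$ increases away from the vertex.

Assumption \ref{A1} has three elementary consequences for the coefficients. At a saddle, $A_k$ has a positive limit. Near an extremum with value $z_0$, $T_k$ is bounded and $A_k\ge c|z-z_0|$. For large $z$, both $A_k$ and $T_k$ are bounded away from zero.

\begin{proof}[Direct proof of \eqref{FW}]
Fix $f\in C_c(\Gamma)$ and $\lambda>\kappa$. The functions $v_\e=\int_0^\infty e^{-\lambda t}S_\e(t)f^\vee dt$ solve $(\lambda-L_\e)v_\e=f^\vee$. They are uniformly bounded and, by \eqref{energy}, bounded in $H^1$. Let $v$ be a weak limit point as $\e\to0$. Multiplying the equation by $\e$ shows that $\langle\nabla^\perp H,\nabla v\rangle=0$. Thus $v=w^\vee$, with $w$ bounded and locally $H^1$ inside the edges.

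Let $h\in C_c(\Gamma)$ be smooth on the edges and constant near each vertex. When the equation is tested against $h^\vee$, the drift term vanishes. In the limit we get
\[
\sum_k\int_{I_k}\Big[(\lambda w-f)\,h\,T_k+\frac12A_kw'h'\Big]dz=0 .
\]
Hence $w$ is $C^2$ inside the edges and $(A_kw')'=2T_k(\lambda w-f)$. By \eqref{angle}, $T_k$ is integrable near the vertices, so $A_kw'$ has limits there. Taking $h=1$ near one vertex and $h=0$ near the others gives $\sum_k\pm A_kw'=0$ at every vertex.

At a saddle this is the gluing condition. At an extremum it implies $|A_kw'|\le C|z-z_0|$. In both cases $w'$ is bounded near the vertex, so $w$ has a limit along each adjacent edge. At a saddle these limits agree, because $v\in H^1$ has the same trace on the two sides of a separatrix. On the unbounded edge, $w$ and $w'$ are square integrable, so $w\to0$ at infinity. We conclude that $w=(\lambda-\bar L)^{-1}f$.

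The limit point is therefore unique. Rellich's theorem and the uniform bound give $v_\e\to w^\vee$ in $\Hg$. This extends to all $f\in E$ by adding constants and by uniform approximation. So for each $w\in D(\bar L)$ there are $v_\e$ such that $v_\e\to w^\vee$ and $L_\e v_\e\to(\bar Lw)^\vee$ in $\Hg$. We apply the Trotter--Kato theorem \cite[Theorem 1.6.1]{EK} to the contraction semigroups $e^{-\kappa t}S_\e(t)$ on $\Hg$ and $e^{-\kappa t}\bar S(t)$ on $E$, linked by the bounded map $f\mapsto f^\vee$. It states that this convergence of the generators is equivalent to \eqref{FW} for all $f\in E$.
\end{proof}

\end{document}
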